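\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{standing}[theorem]{Standing Assumptions}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Examples}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\VN}{\mathrm{VN}}
\newcommand{\clspan}{\overline{\mathrm{span}}}
\newcommand{\p}{\varphi}
\newcommand{\w}{\omega}
\newcommand{\W}{\Omega}
\newcommand{\al}{\alpha}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Shift Invariant Spaces on Arbitrary Locally Compact Groups}
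\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42C15; Secondary 43A15, 22D25.}
\keywords{Shift-invariant spaces, range functions, fibers, frames, type I groups, amenability}

\begin{abstract}
Let $H$ be a closed subgroup of a locally compact group $G$. We prove that the $H$-invariant subspaces of $L^2(G)$ are classified by range functions if and only if the regular representation of $H$ is of type I. In that case frames and Riesz bases of translates are characterized on the fibers, with the same constants. No commutativity, unimodularity, cocompactness or countability is assumed, and the set of generators is arbitrary. For countable discrete $H$ we also show that a classification by range functions that are covariant under one transformation exists if and only if $H$ is amenable.
\end{abstract}

\maketitle

\section{Introduction}

A closed subspace of $L^2(\R^d)$ that is stable under integer translations is determined by its \emph{range function}, a measurable family of subspaces of $\ell^2(\Z^d)$. Moreover, the translates of a set of functions form a frame or a Riesz basis exactly when their fibers do, with uniform constants. This theory goes back to Helson \cite{He} and Srinivasan \cite{Sr}, and was developed in \cite{BDR,RS,B}.

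Cabrelli and Paternostro \cite[Theorems 3.10, 4.1 and 4.3]{CP} proved these facts for a countable uniform lattice $H$ in a second countable locally compact abelian (LCA) group $G$; see also \cite{KR}. Bownik and Ross \cite{BR} allowed closed cocompact subgroups, and Barbieri, Hern\'andez and Paternostro \cite{BHP1} removed cocompactness. The most general range function theorems that we know are due to Iverson. In them $G$ is any second countable locally compact group and $H$ is abelian \cite{I1} (see also \cite{BI}) or compact \cite{I2}.

Less is known for other subgroups. When $H=G$ is second countable and of type I, invariant subspaces and admissible vectors are described by the Plancherel transform \cite{F}. Certain nilpotent and crystallographic groups are treated in \cite{CMO,BCHM}, using range functions that satisfy an additional invariance condition. There are also operator-algebraic criteria, without pointwise fibers, for countable discrete groups \cite{BHP2} and for admissible vectors of general groups \cite{GW}.

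In this article we determine exactly how far the theory extends. Let $H$ be any closed subgroup of any locally compact group $G$, and let $\VN(H)$ be the von Neumann algebra generated by its regular representation. We show that the $H$-invariant spaces are classified by range functions \emph{if and only if} $\VN(H)$ is of type I (Theorem \ref{main}). If it is not, they are not even isomorphic, as an ordered set, to a set of all measurable range functions. If it is, frames and Riesz bases of translates are characterized on the fibers (Theorems \ref{frames} and \ref{riesz}). Iverson \cite[Introduction]{I2} asks when the orbit of a family of vectors under a unitary representation is a frame, and gives the answer for compact groups. Theorem \ref{frames} gives it for all type I representations.

Since we assume no countability, the theorems are new already for uniform lattices in LCA groups. Null sets then need care. We show that the uniqueness assertion of \cite[Theorem 3.10]{CP}, read literally, is false for some LCA groups and undecidable for others, and we give a formulation that always holds.

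For discrete $H$ the type I condition means that $H$ is virtually abelian, which excludes the integer Heisenberg group. We therefore also consider range functions subject to one covariance relation. For countable discrete $H$ they classify the invariant spaces \emph{if and only if} $H$ is amenable, and frames and Riesz bases are again characterized on the fibers (Theorem \ref{amenable}).

Our tools have classical sources. The fiberization comes from the structure theory of type I algebras, and in the amenable case from Connes' theorem \cite{Co}. The weights of Section \ref{sec-frames} are a version of the operators of Duflo and Moore \cite{DM}. The splitting into separable blocks is an idea used for operators by Mikkola \cite{Mi}, and within a block we argue as in \cite{B,CP}. The fiberization is given by an integral formula when $H$ is abelian, or second countable of type I. In the other cases we prove only its existence.

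Section \ref{sec-back} contains the background. Range functions are the subject of Section \ref{sec-inv}, and frames and Riesz bases of Section \ref{sec-frames}. Amenable subgroups are treated in Section \ref{sec-amen}.

\section{Background on Locally Compact Groups}\label{sec-back}

Groups carry a left Haar measure, which is counting measure for discrete $H$. Representations are unitary and strongly continuous. Inner products are linear in the first variable. No Hilbert space is assumed to be separable.

\subsection{Von Neumann algebras}

We use without comment that a nondegenerate $*$-algebra of operators is strongly and $\sigma$-weakly dense in its bicommutant. A von Neumann algebra $\M$ is of \emph{type I} if each nonzero projection of $\M$ dominates a nonzero projection $e\in\M$ with $e\M e$ abelian. The following is in \cite[Section V.1]{T1}, combined with the description of maximal abelian algebras as multiplication algebras.

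\begin{theorem}\label{structure}
A von Neumann algebra is of type I if and only if its commutant is. In that case it is unitarily equivalent to a direct sum of algebras $L^\infty(\W)\,\overline\otimes\,B(\ell^2(N))\otimes1$ acting on $L^2(\W)\otimes\ell^2(N)\otimes K$. Here $\W$ is a finite measure space, $N$ is a set and $K$ is a Hilbert space, all depending on the summand.
\end{theorem}

\subsection{Subregular representations}

Let $\lambda$ be the left regular representation of a locally compact group $H$, and $\VN(H)=\lambda(H)''$. We call a representation $\pi$ on $\HH$ \emph{subregular} if it is equivalent to a subrepresentation of $\lambda\otimes1$ on some $L^2(H)\otimes K_0$. Then $\pi$ extends to a normal $*$-homomorphism of $\VN(H)$ onto $\M=\pi(H)''$, which identifies $\M$ with a direct summand of $\VN(H)$. For $f,\p\in\HH$ put
$$c_{f,\p}(h)=\ip{f}{\pi(h)\p},\qquad Q(f,\p)=\int_H|c_{f,\p}(h)|^2\,dh\in[0,\infty].$$

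\begin{lemma}\label{coef}
Let $\pi$ be subregular and $f,\p\in\HH$.
\begin{enumerate}
\item[(a)] If $Q(f,\p)<\infty$ and $x\in\VN(H)$, then $c_{\pi(x)f,\p}=x\,c_{f,\p}$ in $L^2(H)$.
\item[(b)] If $v\in\M$ is a partial isometry and $v^*vf=f$, then $Q(vf,\p)=Q(f,\p)$.
\item[(c)] If $p_i\in\M$ are mutually orthogonal projections and $\sum_ip_if=f$, then $Q(f,\p)=\sum_iQ(p_if,\p)$.
\item[(d)] The vectors $\p$ such that $Q(f,\p)<\infty$ for all $f$ are dense in $\HH$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $u\in C_c(H)$ and $\pi(u)=\int u(h)\pi(h)\,dh$. The identity
$$\ip{f}{\pi(y)\pi(u)\p}=\ip{c_{f,\p}}{yu}$$
is clear for $y\in\lambda(H)$. Both sides are conjugate linear and $\sigma$-weakly continuous in $y$, so it holds on $\VN(H)$. Taking $y=x^*$ gives $\int c_{\pi(x)f,\p}\,\overline u=\ip{xc_{f,\p}}{u}$ for all $u\in C_c(H)$, which proves (a).

(b) By (a), $Q(vf,\p)\le Q(f,\p)=Q(v^*vf,\p)\le Q(vf,\p)$.

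(c) Regard the $p_i$ as elements of $\VN(H)$. By (a) and Bessel's inequality, the sum is at most $Q(f,\p)$. Suppose that the sum is finite. By (a), $c_{p_if,\p}\in p_iL^2(H)$, so these functions are mutually orthogonal. Their sum converges in $L^2(H)$, and it converges uniformly to $c_{f,\p}$. Equality follows.

(d) In $L^2(H)\otimes K_0$ take $\p=u\otimes k$ with $u\in C_c(H)$. Then $c_{f,\p}(h)=\int_H\ip{f(hy)}{k}\overline{u(y)}\,dy$. This is in $L^2(H)$ by Minkowski's inequality, because right translations are bounded on $L^2(H)$, uniformly on compact sets. Such $\p$ span a dense subspace. Finally, if $P$ is the projection onto $\HH$ and $f\in\HH$, then $c_{f,P\p}=c_{f,\p}$.
\end{proof}

The next result is known (it is a form of Herz's restriction theorem). We include a proof that does not use Borel sections.

\begin{proposition}\label{translation}
Let $H$ be a closed subgroup of a locally compact group $G$. The representation $t_hf(x)=f(h^{-1}x)$ of $H$ on $L^2(G)$ is subregular, and its extension to $\VN(H)$ is injective.
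\end{proposition}

\begin{proof}
There is a continuous $\beta\ge0$ on $G$ such that $\int_H\beta(h^{-1}x)^2\,dh=1$ for all $x$, and whose support meets $HC$ in a compact set whenever $C$ is compact. This is the existence of Bruhat functions \cite[Section 8.1]{RSt}. For $f\in C_c(G)$ define
\begin{equation}\label{U}
Uf(h,x)=\beta(x)f(hx).
\end{equation}
Then $Uf\in C_c(H\times G)$ and
$$\|Uf\|^2=\int_H\int_G\beta(h^{-1}x)^2|f(x)|^2\,dx\,dh=\|f\|^2.$$
So $U$ extends to an isometry of $L^2(G)$ into $L^2(H)\otimes L^2(G)$, and $Ut_h=(\lambda(h)\otimes1)U$.

For $f,\p\in C_c(G)$ we have $c_{f,\p}(h)=\int_Gf(hx)\overline{\p(x)}\,dx$, which belongs to $C_c(H)$. As $\p$ runs through an approximate identity, $c_{f,\p}\to f|_H$ uniformly, with supports in a fixed compact set. Every function in $C_c(H)$ is such a restriction, so the $c_{f,\p}$ are dense in $L^2(H)$. By Lemma \ref{coef}(a), an element of $\VN(H)$ that acts as zero on $L^2(G)$ annihilates all of them. Hence it is zero.
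\end{proof}

\section{$H$-Invariant Spaces}\label{sec-inv}

\begin{standing}
In Sections \ref{sec-inv} and \ref{sec-frames}, $H$ is a locally compact group, $\pi$ is a subregular representation of $H$ on $\HH$, and $\M=\pi(H)''$. The main case is $\HH=L^2(G)$ and $\pi(h)=t_h$, with $H$ closed in $G$. Then $\M\cong\VN(H)$ by Proposition \ref{translation}.
\end{standing}

A closed subspace $V$ is \emph{$H$-invariant} if $\pi(h)V\subseteq V$ for all $h\in H$. For a family $\A=(\p_i)_{i\in I}$ in $\HH$, of any cardinality, we write
$$E_H(\A)=(\pi(h)\p_i)_{(h,i)\in H\times I},\qquad S(\A)=\clspan\,E_H(\A).$$

\subsection{Preliminaries}

Let $(\W,\mu)$ be a complete measure space with $0<\mu(\W)<\infty$, and let $K$ be a Hilbert space. A function $\W\to K$ is \emph{measurable} if it is an a.e.\ limit of simple functions. In particular it takes values in a separable subspace, outside a null set. A \emph{version} of an element of $L^2(\W,K)$ is a function that represents it. Vectors of $K$ are identified with constant functions.

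A \emph{submodule} of $L^2(\W,K)$ is a closed subspace invariant under multiplication by $L^\infty(\W)$. The submodule generated by a family $\Psi=(\Psi_j)_{j\in\Lambda}$ is denoted by $W(\Psi)$. If a bounded operator $X$ commutes with $L^\infty(\W)$, then integration over arbitrary measurable sets shows that, for each $\Phi$ and $\Phi'$,
\begin{equation}\label{local}
\ip{X\Phi(\w)}{\Phi'(\w)}=\ip{\Phi(\w)}{X^*\Phi'(\w)},\quad\|X\Phi(\w)\|\le\|X\|\,\|\Phi(\w)\|\quad\text{a.e.}
\end{equation}

\begin{definition}
A \emph{range function} $J$ assigns to each $\w\in\W$ a closed subspace $J(\w)\subseteq K$, with orthogonal projection $P_\w$. It is \emph{measurable} if $\w\mapsto P_\w k$ is measurable for each $k\in K$. Two range functions $J,J'$ are \emph{equivalent} if, for each $k\in K$, $P_\w k=P'_\w k$ a.e. We put
$$W_J=\{\Phi\in L^2(\W,K):\Phi(\w)\in J(\w)\text{ a.e.}\}.$$
\end{definition}

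For separable $K$, equivalence is equality almost everywhere.

\begin{proposition}\label{helson}
The map $J\mapsto W_J$ induces a bijection from the equivalence classes of measurable range functions onto the submodules of $L^2(\W,K)$. Every family $\Psi$ has versions for which $\w\mapsto\clspan\{\Psi_j(\w):j\in\Lambda\}$ is a measurable range function corresponding to $W(\Psi)$.
\end{proposition}

For the proof we need a way to control uncountably many null sets.

\begin{definition}
A family of versions $(\Psi_j)_{j\in\Lambda}$ is \emph{proper} if each $\Psi_j$ takes values in a separable subspace and, for each $k\in K$, the function $\ip{\Psi_j(\cdot)}{k}$ vanishes identically for all but countably many $j$.
\end{definition}

\begin{lemma}\label{proper}
If $\sum_j\int_\W|\ip{k}{\Psi_j(\w)}|^2d\mu<\infty$ for every $k\in K$, then $\Psi$ has proper versions.
\end{lemma}

\begin{proof}
Fix an orthonormal basis $(e_\delta)$ of $K$. Let $D_j$ be the countable set of those $\delta$ for which $\ip{\Psi_j(\cdot)}{e_\delta}$ is not a.e.\ zero. Choose a version of $\Psi_j$ with values in $\clspan\{e_\delta:\delta\in D_j\}$. By hypothesis each $\delta$ lies in only countably many $D_j$. Since each $k$ has countably many nonzero coordinates, the versions are proper.
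\end{proof}

\begin{lemma}\label{blocks}
Let $(\Psi_j)_{j\in\Lambda}$ be proper versions. There are a decomposition $K=\bigoplus_\gamma K_\gamma$ into separable subspaces and a partition of $\Lambda$ into countable sets $\Lambda_\gamma$ such that $\Psi_j(\W)\subseteq K_\gamma$ for $j\in\Lambda_\gamma$. Moreover, $J(\w)=\clspan\{\Psi_j(\w):j\in\Lambda\}$ is measurable and $W_J=W(\Psi)$.
\end{lemma}

\begin{proof}
Fix an orthonormal basis $(e_\delta)$. Form the bipartite graph in which $j$ is joined to $\delta$ when $\ip{\Psi_j(\cdot)}{e_\delta}$ is not identically zero. Each vertex has countably many neighbors, so the connected components are countable. They give the blocks $(\Lambda_\gamma,K_\gamma)$, where we allow $\Lambda_\gamma=\emptyset$ or $K_\gamma=\{0\}$.

Thus $J(\w)=\bigoplus_\gamma J_\gamma(\w)$, where $J_\gamma(\w)$ is the closed span of the $\Psi_j(\w)$ with $j\in\Lambda_\gamma$. The Gram--Schmidt process, applied pointwise to this countable family, shows that $P_\w k$ is measurable for $k\in K_\gamma$. Any $k$ has components in only countably many blocks, so $J$ is measurable.

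The space $W_J$ is a submodule, since $L^2$ convergence gives a.e.\ convergence along a subsequence. Hence $W(\Psi)\subseteq W_J$. Let $\Phi\in W_J$ be orthogonal to $W(\Psi)$, and take a version with values in the sum of countably many blocks. For each $j$, $\ip{\Phi(\w)}{\Psi_j(\w)}=0$ a.e., and this holds everywhere for all but countably many $j$. So $\Phi(\w)\perp J(\w)$ a.e., and $\Phi=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{helson}]
Let $J$ be measurable. By approximation with simple functions, $\w\mapsto P_\w\Phi(\w)$ is measurable for each $\Phi\in L^2(\W,K)$. This formula defines a self-adjoint idempotent with range $W_J$ that commutes with $L^\infty(\W)$. Two such operators agree exactly when they agree on constants. Therefore $W_J=W_{J'}$ if and only if $J$ and $J'$ are equivalent.

Let $W$ be a submodule and $\PP$ the projection onto it, which commutes with $L^\infty(\W)$. If $(e_\delta)$ is an orthonormal basis of $K$, the functions $\PP e_\delta$ generate $W$. By \eqref{local},
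$$\sum_\delta\int_\W|\ip{k}{\PP e_\delta(\w)}|^2d\mu=\sum_\delta\int_\W|\ip{\PP k(\w)}{e_\delta}|^2d\mu=\|\PP k\|^2<\infty.$$
Lemmas \ref{proper} and \ref{blocks} give a measurable $J$ with $W=W_J$.

Finally, let $W(\Psi)=W_J$ with $J$ measurable. Choose versions with $\Psi_j(\w)\in J(\w)$ for all $\w$, and let $J'(\w)\subseteq J(\w)$ be their closed span. For $k\in K$, the function $\w\mapsto P_\w k$ lies in $W(\Psi)$. It is thus an a.e.\ limit of finite $L^\infty$-combinations of the $\Psi_j$, so $P_\w k\in J'(\w)$ a.e. It follows that $P'_\w k=P'_\w P_\w k=P_\w k$ a.e. Hence $J'$ is measurable and equivalent to $J$.
\end{proof}

\subsection{$H$-invariant Spaces and Range Functions}

A \emph{base} is a family of triples $(\W_\al,\mu_\al,K_\al)$ as above, with $K_\al\ne\{0\}$. A measurable range function on the base is a measurable range function on each $\W_\al$. Equivalence is understood on each piece. The classes are ordered by inclusion of the spaces $\bigoplus_\al W_{J|\W_\al}$.

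\begin{definition}\label{def-fib}
Consider a base, disjoint nonempty sets $N_\al$, and a unitary operator
$$T:\HH\to\bigoplus_\al\bigoplus_{n\in N_\al}L^2(\W_\al,K_\al),\qquad Tf=(T_nf)_n.$$
For $n,m\in N_\al$ and $a\in L^\infty(\W_\al)$, define an operator $E_{nm}(a)$ on $\HH$ by
$$T_nE_{nm}(a)f=a\,T_mf,\qquad T_lE_{nm}(a)f=0\quad(l\ne n).$$
We call $T$ a \emph{fiberization} if the operators $E_{nm}(a)$ generate the von Neumann algebra $\M$. The vectors $T_nf(\w)$, $n\in N_\al$, are the \emph{fibers} of $f$ at $\w\in\W_\al$.
\end{definition}

In the abelian case a function has one fiber at each point, and translations multiply it by scalars. In general it has several, and translations mix them.

\begin{example}\label{examples}
(I) Let $H$ be a uniform lattice in an arbitrary LCA group $G$. Let $\Delta\subseteq\widehat G$ be its annihilator and $\W$ a relatively compact Borel section of $\widehat G/\Delta$, with Haar measures chosen so that $\W$ has measure one. The map
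$$Tf(\w)=(\widehat f(\w+\delta))_{\delta\in\Delta}$$
of \cite{CP} is unitary onto $L^2(\W,\ell^2(\Delta))$. It turns $t_h$ into multiplication by $\overline{\w(h)}$. These functions form an orthonormal basis of $L^2(\W)$ and generate $L^\infty(\W)$. So $T$ is a fiberization.

(II) Let $H$ be abelian and $G$ arbitrary. Partition each coset of an open $\sigma$-compact subgroup of $\widehat H$ into countably many Borel sets of finite measure, and discard the null ones. The Fourier transform of $H$ is then a fiberization of $L^2(H)\otimes L^2(G)$. This space contains $L^2(G)$ as an invariant subspace through \eqref{U}. The fiber of $f\in C_c(G)$ at $\w\in\widehat H$ is the function
$$x\mapsto\beta(x)\int_Hf(hx)\overline{\w(h)}\,dh.$$

(III) Let $H$ be second countable and of type I. In the same way, its Plancherel transform \cite{DM}, \cite[Chapter 3]{F} gives a fiberization of $L^2(H)\otimes L^2(G)$. The $\W_\al$ are subsets of the unitary dual, of finite measure, on which the dimension is constant. The fibers are the rows of the operator-valued transform.
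\end{example}

We can now state the characterization of $H$-invariant spaces.

\begin{theorem}\label{main}
The following are equivalent.
\begin{enumerate}
\item[(i)] $\M$ is of type I. (For $\HH=L^2(G)$, this says that $\VN(H)$ is of type I.)
\item[(ii)] $\HH$ has a fiberization.
\item[(iii)] The set of $H$-invariant spaces, ordered by inclusion, is order isomorphic to the set of classes of measurable range functions on some base.
\end{enumerate}
If $T$ is a fiberization, a closed subspace $V$ is $H$-invariant if and only if there is a measurable range function $J$ such that
$$V=\{f\in\HH:\ T_nf(\w)\in J(\w)\text{ for a.e. }\w\in\W_\al,\text{ for each }\al\text{ and }n\in N_\al\}.$$
This is a bijection between $H$-invariant spaces and classes of measurable range functions. If $V=S(\A)$ for an arbitrary family $\A$, then, with suitable versions,
$$J(\w)=\clspan\{T_n\p_i(\w):n\in N_\al,\ i\in I\},\qquad\w\in\W_\al.$$
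\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii) is Theorem \ref{structure}.

(ii) $\Rightarrow$ (iii). A closed subspace $V$ is $H$-invariant if and only if its projection is in $\M'$, that is, if and only if $V$ is invariant under all $E_{nm}(a)$. Suppose that this holds. For $n\in N_\al$, invariance under the operators $E_{nn}(a)$ shows that $T_nV$ is a submodule. Invariance under the $E_{nm}(1)$ shows that it depends only on $\al$; call it $W_\al$. Since $f=\sum_nE_{nn}(1)f$,
\begin{equation}\label{V}
V=\{f:\ T_nf\in W_\al\text{ for all }\al\text{ and }n\in N_\al\}.
\end{equation}
Conversely, for any submodules $W_\al$, the space \eqref{V} is invariant under all $E_{nm}(a)$ and satisfies $T_nV=W_\al$. So \eqref{V} is an order isomorphism. Under it, $S(\A)$ corresponds to the submodules generated by the $T_n\p_i$, $n\in N_\al$, $i\in I$. Proposition \ref{helson} now gives (iii) and the remaining assertions about $T$.

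(iii) $\Rightarrow$ (i). A nonzero space $\bigoplus_\al W_{J|\W_\al}$ contains a submodule $W(\Phi)$ generated by a single nonzero $\Phi\in L^2(\W_\al,K_\al)$. Let $Y=\{\w:\Phi(\w)\ne0\}$. The map $a\mapsto a\Phi/\|\Phi(\cdot)\|$ identifies $L^2(Y)$ with $W(\Phi)$. The submodules of $L^2(Y)$ are the spaces $L^2(Y')$ with $Y'\subseteq Y$, and they form a distributive lattice.

By (iii), every nonzero projection of $\M'$ therefore dominates a nonzero projection $e\in\M'$ such that the projections of $e\M'e$ form a distributive lattice. For two such projections $p,q$,
$$p=p\wedge\big(q\vee(e-q)\big)=(p\wedge q)+\big(p\wedge(e-q)\big),$$
so $p$ commutes with $q$. Thus $e\M'e$ is abelian and $\M'$ is of type I. By Theorem \ref{structure}, so is $\M$.
\end{proof}

For a discrete group, $\VN(H)$ is of type I exactly when $H$ has an abelian subgroup of finite index \cite{Ka,Sm}. This gives the following.

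\begin{corollary}
Let $H$ be a discrete subgroup of a locally compact group $G$. The $H$-invariant subspaces of $L^2(G)$ are classified by range functions if and only if $H$ is virtually abelian.
\end{corollary}

The next result shows that our notion of equivalence cannot be replaced by equality outside a single null set.

\begin{proposition}\label{null}
Let $\kappa$ be an infinite cardinal, $G=\R\times\mathbb T^\kappa$ and $H=\Z\times\{1\}$, with the fiberization of Example \ref{examples}(I) over $\W=[0,1)$. The following are equivalent.
\begin{enumerate}
\item[(i)] Any two measurable range functions that define the same $H$-invariant space agree outside a null set.
\item[(ii)] Every union of $\kappa$ Lebesgue null sets is null.
\end{enumerate}
In particular, \textup{(i)} is false for $\kappa=2^{\aleph_0}$, and independent of ZFC for $\kappa=\aleph_1$.
\end{proposition}

\begin{proof}
Here $\Delta$ has cardinality $\kappa$. Let $(e_\delta)$ be the standard basis of $\ell^2(\Delta)$. Equivalent range functions satisfy $P_\w e_\delta=P'_\w e_\delta$ outside a null set $Z_\delta$, so (ii) implies (i).

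Conversely, given null sets $Z_\delta\subseteq\W$, put $J(\w)=\clspan\{e_\delta:\w\in Z_\delta\}$. Each $k\in\ell^2(\Delta)$ has countable support, so $P_\w k=0$ a.e. Thus $J$ is measurable and defines the zero space. But $J(\w)\ne\{0\}$ on $\bigcup_\delta Z_\delta$, so (i) implies (ii).

Condition (ii) fails for $\kappa=2^{\aleph_0}$, hence for $\aleph_1$ under the continuum hypothesis. It holds for $\aleph_1$ under Martin's axiom with $2^{\aleph_0}>\aleph_1$ \cite{MS}.
\end{proof}

\section{Frames and Riesz Bases for $H$-invariant Spaces}\label{sec-frames}

Let $0<A\le B$. A family $(k_j)$ in a Hilbert space is a \emph{frame} for its closed span, with constants $A$ and $B$, if
$$A\|k\|^2\le\sum_j|\ip{k}{k_j}|^2\le B\|k\|^2$$
for all $k$ in that span. It is a \emph{Riesz basis} for its closed span if
$$A\sum_j|a_j|^2\le\Big\|\sum_ja_jk_j\Big\|^2\le B\sum_j|a_j|^2$$
for all finitely supported scalars $(a_j)$. We say that $E_H(\A)$ is a frame for $S(\A)$ if
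$$A\|f\|^2\le\sum_{i\in I}Q(f,\p_i)\le B\|f\|^2,\qquad f\in S(\A).$$
For discrete $H$ this agrees with the first definition.

Fix a fiberization $T$. When $H$ is not unimodular, the fibers of the generators have to be weighted.

\begin{proposition}\label{orth}
For each $\al$ there are bounded measurable functions $d_r:\W_\al\to\ell^2(N_\al)$, $r\in R_\al$, such that the weighted fibers
$$F_r\p(\w)=\sum_{m\in N_\al}d_r(\w)_m\,T_m\p(\w)$$
satisfy, for all $f,\p\in\HH$,
\begin{equation}\label{eq-orth}
Q(f,\p)=\sum_\al\sum_{n\in N_\al}\sum_{r\in R_\al}\int_{\W_\al}|\ip{T_nf(\w)}{F_r\p(\w)}|^2\,d\mu_\al(\w).
\end{equation}
If $H$ is unimodular, then after rescaling $T$ and the measures, and subdividing the $\W_\al$, formula \eqref{eq-orth} holds with $R_\al=N_\al$ and $F_r=T_r$.
\end{proposition}

In the last situation we call $T$ \emph{normalized}. Examples \ref{examples}(I) and (II) are normalized, by the scalar Plancherel theorem.

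\begin{proof}
\emph{Step 1: reduction to one component.} Choose an index $o\in N_\al$ for each $\al$. By Lemma \ref{coef}(c) and (b),
$$Q(f,\p)=\sum_\al\sum_{n\in N_\al}Q(E_{on}(1)f,\p),$$
and $T_oE_{on}(1)f=T_nf$. So we may fix $\al$, drop it from the notation, and assume that $T_of$ is the only nonzero component of $f$. Define $[f,\p]\in L^1(\W,\ell^2(N))$ by
$$[f,\p](\w)=\big(\ip{T_of(\w)}{T_m\p(\w)}\big)_{m\in N}.$$
We must find $d_r$ such that
\begin{equation}\label{goal}
Q(f,\p)=\sum_r\int_\W|\ip{[f,\p](\w)}{d_r(\w)}|^2d\mu.
\end{equation}
We have $\ip{f}{E_{om}(a)\p}=\int\overline a\,[f,\p]_m\,d\mu$, and $\ip{f}{E_{nm}(a)\p}=0$ for $n\ne o$. The span of all the operators $E_{nm}(a)$ is $\sigma$-weakly dense in $\M$. Hence $[f,\p]$ determines $c_{f,\p}$, and $c_{f,\p}=0$ only if $[f,\p]=0$.

\emph{Step 2: a closed operator.} Let $\mathcal E=L^2(\W,\ell^2(N))$ and fix a unit vector $k\in K$. Define $f_0$ by $T_of_0=k$. For $b\in\mathcal E$, define $\p_b$ by $T_m\p_b=\overline{b_m}\,k$, $m\in N$. All other components are zero. Then $[f_0,\p_b]=b$. Put
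$$q(b)=Q(f_0,\p_b),\qquad Lb=c_{f_0,\p_b}\in L^2(H)\quad\text{when }q(b)<\infty.$$
The linear operator $L$ is closed, because $\|c_{f_0,\p_b}\|_\infty\le\|f_0\|\,\|b\|$. The map $\p\mapsto[f_0,\p]$ is continuous from $\HH$ onto $\mathcal E$. So $L$ is densely defined, by Lemma \ref{coef}(d) and Step 1.

If $a\in L^\infty(\W)$ and $|a|=1$, then $[E_{oo}(a)f_0,\p_b]=ab$. By Lemma \ref{coef}(b), $q(ab)=q(b)$. The self-adjoint operator $C=(L^*L)^{1/2}$ is determined by the closed form $q$. Its spectral projections therefore commute with $L^\infty(\W)$.

\emph{Step 3: the weights.} For $l\ge1$ let $C_l=C\chi_{[l-1,l)}(C)$. These operators are bounded, self-adjoint and commute with $L^\infty(\W)$. By the spectral theorem, $q(b)=\sum_l\|C_lb\|^2$ for all $b\in\mathcal E$, infinite values included. Let $(e_m)$ be the standard basis of $\ell^2(N)$, and put $d_{(l,m)}=C_le_m$. By \eqref{local} these functions are bounded and
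$$q(b)=\sum_{l,m}\int_\W|\ip{C_lb(\w)}{e_m}|^2d\mu=\sum_{l,m}\int_\W|\ip{b(\w)}{d_{(l,m)}(\w)}|^2d\mu.$$
By Step 1 this proves \eqref{goal} whenever $[f,\p]\in\mathcal E$. In general, partition $\W$ into countably many sets $Y$ on which $[f,\p]$ is bounded. Apply \eqref{goal} to each $E_{oo}(\chi_Y)f$, and add using Lemma \ref{coef}(c).

\emph{Step 4: the unimodular case.} Since $c_{f,\p}(h^{-1})=\overline{c_{\p,f}(h)}$, we now have $Q(f,\p)=Q(\p,f)$. So $Q(f,v\p)=Q(f,\p)$ for every unitary $v\in\M$. Let $v$ act by a constant unitary matrix on the components indexed by $N$, and as the identity on the others. It follows that $q$ is invariant under all unitaries of $\ell^2(N)$. The spectral projections of $C$ then lie in
$$\big(L^\infty(\W)\,\overline\otimes\,B(\ell^2(N))\big)'=L^\infty(\W)\otimes1.$$
Thus $C$ is multiplication by a finite measurable function $w\ge0$. By Step 1, $L$ is injective, so $w>0$ a.e. Formula \eqref{goal} becomes $Q(f,\p)=\int w^2\|[f,\p]\|^2d\mu$.

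Replace $T_n$ by $wT_n$ and $\mu$ by $w^{-2}\mu$. This keeps $T$ unitary, does not change the $E_{nm}(a)$, and removes the factor $w^2$. Finally, subdivide $\W$ into countably many sets of finite positive measure.
\end{proof}

From now on $(F_r)$ is any system of weighted fibers satisfying \eqref{eq-orth}.

\begin{theorem}\label{frames}
For an arbitrary family $\A=(\p_i)_{i\in I}$ in $\HH$, the following are equivalent.
\begin{enumerate}
\item[(i)] $E_H(\A)$ is a frame for $S(\A)$ with constants $A$ and $B$.
\item[(ii)] For each $\al$, the family $(F_r\p_i)_{r\in R_\al,\,i\in I}$ has proper versions whose values at every $\w\in\W_\al$ form a frame for their closed span $J(\w)$, with constants $A$ and $B$.
\end{enumerate}
In that case $J$ is the range function of $S(\A)$.
\end{theorem}

\begin{theorem}\label{riesz}
Let $H$ be discrete and let $T$ be normalized. Suppose that $\pi$ is injective on $\VN(H)$, as is the case for $\HH=L^2(G)$. For an arbitrary family $\A$, the following are equivalent.
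\begin{enumerate}
\item[(i)] $E_H(\A)$ is a Riesz basis for $S(\A)$ with constants $A$ and $B$.
\item[(ii)] For each $\al$, the family $(T_n\p_i)_{n\in N_\al,\,i\in I}$ has proper versions whose values at every $\w\in\W_\al$ form a Riesz basis for their closed span $J(\w)$, with constants $A$ and $B$.
\end{enumerate}
In that case $J$ is the range function of $S(\A)$.
\end{theorem}

When the family in (ii) is countable, all its versions can be modified on one null set. Condition (ii) then just says that, for any versions, the fibers form a frame (a Riesz basis) for almost every $\w$. In the setting of \cite{CP} we recover Theorems 4.1 and 4.3 of that paper.

Both proofs rest on the next lemma.

\begin{lemma}\label{pointwise}
Let $\Psi=(\Psi_j)_{j\in\Lambda}$ be a family in $L^2(\W,K)$.
\begin{enumerate}
\item[(a)] $\Psi$ has proper versions that form, at every $\w$, a frame for their closed span with constants $A,B$ if and only if
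\begin{equation}\label{modframe}
A\|\Phi\|^2\le\sum_j\int_\W|\ip{\Phi(\w)}{\Psi_j(\w)}|^2d\mu\le B\|\Phi\|^2,\qquad\Phi\in W(\Psi).
\end{equation}
\item[(b)] $\Psi$ has proper versions that form, at every $\w$, a Riesz basis for their closed span with constants $A,B$ if and only if, for all finitely supported families $(a_j)$ in $L^\infty(\W)$,
\begin{equation}\label{modriesz}
A\sum_j\|a_j\|_2^2\le\Big\|\sum_ja_j\Psi_j\Big\|^2\le B\sum_j\|a_j\|_2^2.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that such versions exist, with closed span $J(\w)$. Take a version of $\Phi\in W(\Psi)=W_J$ with separable range. Only countably many of the functions $\ip{\Phi(\cdot)}{\Psi_j(\cdot)}$ are not identically zero. So we may integrate the frame inequalities term by term, and \eqref{modframe} follows.

Conversely, assume \eqref{modframe}, and let $\PP$ be the projection onto $W(\Psi)$. By \eqref{local}, $\ip{k}{\Psi_j(\w)}=\ip{\PP k(\w)}{\Psi_j(\w)}$ a.e., so Lemma \ref{proper} provides proper versions. Use the notation of Lemma \ref{blocks} and its proof, and fix a block $\gamma$. For $k\in K_\gamma$ and measurable $Y$, apply \eqref{modframe} to $\Phi(\w)=\chi_Y(\w)P_\w k$. Since $Y$ is arbitrary,
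$$A\|P_\w k\|^2\le\sum_{j\in\Lambda_\gamma}|\ip{P_\w k}{\Psi_j(\w)}|^2\le B\|P_\w k\|^2\quad\text{a.e.}$$
Outside one null set $Z_\gamma$, this holds for all $k$ in a countable dense subset of $K_\gamma$. For $\w\notin Z_\gamma$, the upper bound extends to $J_\gamma(\w)$ by Fatou's lemma, and then the lower bound extends by continuity.

Redefine $\Psi_j$ to be zero on $Z_\gamma$, for $j\in\Lambda_\gamma$. The versions remain proper. Now each block is a frame for its closed span at every point, with constants $A,B$. The blocks are mutually orthogonal, so the same holds for the whole family.

(b) If such versions exist, \eqref{modriesz} follows by integration. Conversely, apply \eqref{modriesz} to $a_j=c_j\chi_Y$, where $(c_j)$ is finitely supported with rational real and imaginary parts. It follows that each countable subfamily of $\Psi$ satisfies the Riesz inequalities outside a null set. In particular, every finite subfamily satisfies $\sum|\ip{k}{\Psi_j(\w)}|^2\le B\|k\|^2$ a.e. So Lemma \ref{proper} applies.

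Each block of Lemma \ref{blocks} satisfies the Riesz inequalities outside a null set $Z_\gamma$. Choose $\w_\gamma\notin Z_\gamma$, and redefine $\Psi_j$ to equal $\Psi_j(\w_\gamma)$ on $Z_\gamma$, for $j\in\Lambda_\gamma$. The versions remain proper, and we conclude by orthogonality of the blocks.
\end{proof}

\begin{proof}[Proof of Theorem \ref{frames}]
Let $W_\al$ be the submodules associated with $S(\A)$ by \eqref{V}, and let $\Psi^\al=(F_r\p_i)_{r\in R_\al,\,i\in I}$. The series defining $F_r\p_i$ converges in $L^2$, so $W(\Psi^\al)\subseteq W_\al$.

Suppose that $\Phi\in W_\al$ is orthogonal to $W(\Psi^\al)$. Let $f\in S(\A)$ have $\Phi$ as its only nonzero component. By \eqref{eq-orth}, $Q(f,\p_i)=0$ for all $i$. The functions $c_{f,\p_i}$ are continuous, so $f\perp S(\A)$ and $\Phi=0$. Thus $W(\Psi^\al)=W_\al$.

Now sum \eqref{eq-orth} over the generators. By \eqref{V}, the components $T_nf$ of $f\in S(\A)$ are arbitrary square summable elements of the $W_\al$. Hence (i) holds if and only if each $\Psi^\al$ satisfies \eqref{modframe}. By Lemma \ref{pointwise}(a) this is (ii). The last assertion follows from Lemma \ref{blocks}.
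\end{proof}

\begin{proof}[Proof of Theorem \ref{riesz}]
Identify $\M$ with $\VN(H)$, and let $\tau(x)=\ip{x\delta_e}{\delta_e}$ be its faithful normal trace. If $x=\sum_ha_h\pi(h)$ is a finite sum, then $\tau(x^*x)=\sum_h|a_h|^2$. So (i) says that
\begin{equation}\label{trace-riesz}
A\sum_i\tau(x_i^*x_i)\le\Big\|\sum_ix_i\p_i\Big\|^2\le B\sum_i\tau(x_i^*x_i)
\end{equation}
for finitely supported families $(x_i)$ in the span of $\pi(H)$. By strong density, this is equivalent to \eqref{trace-riesz} for finitely supported families in $\M$.

We compute $\tau$. For $x\in\M$ and $n,m\in N_\al$, write $E_{nn}(1)xE_{mm}(1)=E_{nm}(x_{nm})$. Since $\tau$ is a faithful normal trace, there is an integrable $s>0$ on $\W_\al$ such that $\tau(E_{nn}(a))=\int as\,d\mu_\al$ for all $n\in N_\al$. In particular $N_\al$ is finite.

Fix $o\in N_\al$, a measurable $Y\subseteq\W_\al$ and a unit vector $k\in K_\al$. Let $p=E_{oo}(\chi_Y)$, and let $f$ have the single nonzero component $T_of=\chi_Ys^{1/2}k$. For $y\in\M$,
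$$\ip{f}{yf}=\int_Ys\,\overline{y_{oo}}\,d\mu_\al=\tau(y^*p).$$
Hence $c_{f,f}(h)=\ip{p\delta_e}{\delta_h}$, and $Q(f,f)=\tau(p)=\int_Ys\,d\mu_\al$. Since $T$ is normalized, also $Q(f,f)=\int_Ys^2\,d\mu_\al$. As $Y$ is arbitrary, $s=1$. Therefore
\begin{align*}
\sum_i\tau(x_i^*x_i)&=\sum_\al\sum_{n\in N_\al}\sum_{i,m}\|(x_i)_{nm}\|_2^2,\\
\Big\|\sum_ix_i\p_i\Big\|^2&=\sum_\al\sum_{n\in N_\al}\Big\|\sum_{i,m}(x_i)_{nm}T_m\p_i\Big\|^2.
\end{align*}
If \eqref{modriesz} holds for each family $(T_m\p_i)_{m\in N_\al,\,i\in I}$, summing over $\al$ and $n$ gives \eqref{trace-riesz}. Conversely, \eqref{trace-riesz} with $x_i=\sum_mE_{om}(a_{m,i})$ gives \eqref{modriesz}. Lemmas \ref{pointwise}(b) and \ref{blocks} finish the proof.
\end{proof}

\begin{remark}
The choice of versions in (ii) is essential. In Proposition \ref{null} take $\kappa=2^{\aleph_0}$, and choose orthonormal vectors $e_*$ and $e_t$, $t\in[0,1)$, in $\ell^2(\Delta)$.

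The functions with $T\p_t=e_t$ have orthonormal translates. Yet the proper versions $\chi_{\{\w\ne t\}}e_t$ form a Riesz basis at no point. So ``some versions'' cannot be replaced by ``all proper versions''.

Now add a generator with $T\p_*(\w)=\w e_*$. Testing \eqref{modframe} on $\chi_{[0,\varepsilon]}e_*$ shows that the translates are not a frame. Take the version of $T\p_t$ that equals $e_t$ for $\w\ne t$ and $e_*$ at $\w=t$. Then at every point the fibers form a frame for their closed span, with constants $1$ and $2$. So properness cannot be omitted.
\end{remark}

\begin{remark}
Suppose that $E_H(\A)$ is a frame for the space of an arbitrary representation $\pi$. Then $f\mapsto(c_{f,\p_i})_i$ is a bounded injective intertwiner into $L^2(H)\otimes\ell^2(I)$. By polar decomposition, $\pi$ is subregular. So Theorem \ref{frames} describes all frames of orbits of all type I representations.

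Measurable families $(\p_t)$ indexed by a $\sigma$-finite measure space $X$, as in \cite{I1}, are also covered. Partition $X$ into countably many sets of finite measure on which $\|\p_t\|$ is bounded. Take an orthonormal basis $(g_i)$ of $L^2(X)$ with each $g_i$ supported in one of these sets, and put $\psi_i=\int g_i(t)\p_t\,dt$. Only countably many $\psi_i$ are nonzero, and $\int|\ip{f}{\p_t}|^2dt=\sum_i|\ip{f}{\psi_i}|^2$ for all $f$. So the two families give the same frame inequalities.
\end{remark}

\section{Amenable Subgroups and Covariant Range Functions}\label{sec-amen}

In this section $H$ is a countable discrete subgroup of an arbitrary locally compact group $G$, $\pi(h)=t_h$, and $\M=\pi(H)''\cong\VN(H)$.

\begin{definition}
Consider a base, an invertible measure preserving map $\sigma$ of each $\W_\al$, and a unitary $s$ on each $K_\al$. A measurable range function $J$ is \emph{covariant} if it is equivalent to $\w\mapsto sJ(\sigma^{-1}\w)$. A unitary $T:L^2(G)\to\bigoplus_\al L^2(\W_\al,K_\al)$ is a \emph{covariant fiberization} if the $H$-invariant spaces are exactly the spaces
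$$\{f\in L^2(G):Tf(\w)\in J(\w)\text{ a.e. on each }\W_\al\}$$
with $J$ covariant.
\end{definition}

We write $\Z_\infty=\Z$, and $\Z_\al=\Z/\al\Z$ for positive integers $\al$.

\begin{theorem}\label{amenable}
$L^2(G)$ has a covariant fiberization if and only if $H$ is amenable. In that case one can be chosen, with indices $\al\in\{1,2,\dots,\infty\}$, so that the following are equivalent for every family $\A=(\p_i)_{i\in I}$.
\begin{enumerate}
\item[(i)] $E_H(\A)$ is a frame (a Riesz basis) for $S(\A)$ with constants $A$ and $B$.
\item[(ii)] For each $\al$, the functions $\w\mapsto s^nT\p_i(\sigma^{-n}\w)$, $n\in\Z_\al$, $i\in I$, have proper versions whose values at every $\w\in\W_\al$ form a frame (a Riesz basis) for their closed span, with constants $A$ and $B$.
\end{enumerate}
\end{theorem}

We use the following consequence of Connes' classification \cite{Co}; see \cite[Section XVI.1]{T3}. If $H$ is countable and amenable, then
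\begin{equation}\label{connes}
\VN(H)\cong\bigoplus_\al L^\infty(X_\al)\,\overline\otimes\,B_\al,
\end{equation}
where $\al$ runs over a subset of $\{1,2,\dots,\infty\}$. Here $B_\al$ is the algebra of $\al\times\al$ matrices for finite $\al$, and $B_\infty$ is the hyperfinite II$_1$ factor. The proof of necessity below is the averaging argument of Schwartz \cite{Sc}.

\begin{proof}
We begin with two observations. First, let $G_0$ be an open $\sigma$-compact subgroup containing $H$. Cover it by sets $Og_j$, $j\ge1$, where $O\subseteq G_0$ is open and $OO^{-1}\cap H=\{e\}$. The Borel set
$$D=\bigcup_j\Big(Og_j\setminus\bigcup_{l<j}HOg_l\Big)$$
meets each coset $Hx\subseteq G_0$ exactly once. Using a right translate of $D$ in each coset $G_0g$, we obtain $L^2(G)=\ell^2(H)\otimes K_0$ for some $K_0$, with $t_h=\lambda(h)\otimes1$.

Second, put $u\Phi(\w)=s\Phi(\sigma^{-1}\w)$. By Proposition \ref{helson}, $J$ is covariant if and only if $u$ maps $\bigoplus_\al W_{J|\W_\al}$ onto itself. A von Neumann algebra is determined by its invariant subspaces. Hence $T$ is a covariant fiberization if and only if $T\M T^{-1}$ is generated by $u$ and the algebras $L^\infty(\W_\al)$.

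\emph{Necessity.} The unitary multiplication operators form an abelian group that is normalized by $u$. So $\M$ is generated by a solvable group of unitaries. Averaging conjugations with an invariant mean on that group gives a positive unital map $\mathbb E:B(L^2(G))\to\M'$ that is an $\M'$-bimodule map.

Let $\xi=\delta_e\otimes k$ with $\|k\|=1$, and put $m(a)=\ip{\mathbb E(a\otimes1)\xi}{\xi}$ for $a\in\ell^\infty(H)$. The unitaries $r_h(\delta_g\otimes k')=\delta_{gh}\otimes k'$ belong to $\M'$, and $r_h\xi=t_h\xi$. Therefore
$$m(a(\cdot\,h))=\ip{r_h^*\mathbb E(a\otimes1)r_h\xi}{\xi}=\ip{\mathbb E(a\otimes1)t_h\xi}{t_h\xi}=m(a).$$
Thus $m$ is an invariant mean on $H$.

\emph{Sufficiency.} In \eqref{connes} we have $B_\al\cong L^\infty(Y_\al)\rtimes\Z_\al$. Here $Y_\al=\Z_\al$ with the translation action for finite $\al$, and $Y_\infty=\mathbb T$ with an irrational rotation. On each summand, the trace $\tau(x)=\ip{x\delta_e}{\delta_e}$ is the product of a finite measure on $X_\al$ and the normalized trace of $B_\al$. Let $\mu_\al$ be the product of that measure and the Haar probability measure on $\W_\al=X_\al\times Y_\al$. Let $\sigma$ be the rotation in the second variable.

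The summand is then generated by $L^\infty(\W_\al)$ and a unitary $u_\al$, with $u_\al^\al=1$ if $\al$ is finite, such that
$$u_\al au_\al^*=a\circ\sigma^{-1},\qquad\tau(au_\al^n)=\delta_{n,0}\int a\,d\mu_\al\quad(n\in\Z_\al).$$
The finite sums $x=\sum_\al\sum_{n\in\Z_\al}a_{\al,n}u_\al^n$ form a strongly dense $*$-subalgebra $\mathcal B$ of $\M$, and
$$\tau(x^*x)=\sum_{\al,n}\|a_{\al,n}\|_2^2.$$
So $x\delta_e\mapsto(a_{\al,n})$ extends to a unitary from $\ell^2(H)$ onto $\bigoplus_\al L^2(\W_\al,\ell^2(\Z_\al))$. Tensoring with $K_0$ gives $T$, with $K_\al=\ell^2(\Z_\al)\otimes K_0$. Under $T$, the algebra $L^\infty(\W_\al)$ acts by multiplication. The unitary $\bigoplus_\al u_\al$ acts as $u$, where $s$ is the shift of $\ell^2(\Z_\al)$. Hence $T$ is a covariant fiberization.

\emph{Frames and Riesz bases.} The number $Q(f,\p)$ is the least $c\in[0,\infty]$ such that $|\ip{f}{x\p}|^2\le c\,\tau(x^*x)$ for all $x$ in the span of $\pi(H)$. By strong density we may let $x$ run over $\M$, or over $\mathcal B$, without changing $c$. For $x\in\mathcal B$,
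$$\ip{f}{x\p}=\sum_{\al,n}\int_{\W_\al}\overline{a_{\al,n}(\w)}\,\ip{Tf(\w)}{u^nT\p(\w)}\,d\mu_\al.$$
It follows that
$$Q(f,\p)=\sum_\al\sum_{n\in\Z_\al}\int_{\W_\al}|\ip{Tf(\w)}{u^nT\p(\w)}|^2\,d\mu_\al.$$
Let $\Psi^\al$ be the family in (ii). Since $\mathcal B$ is strongly dense, $TS(\A)=\bigoplus_\al W(\Psi^\al)$. So $E_H(\A)$ is a frame for $S(\A)$ if and only if each $\Psi^\al$ satisfies \eqref{modframe}.

Likewise, $E_H(\A)$ is a Riesz basis for $S(\A)$ if and only if \eqref{trace-riesz} holds with $x_i\in\mathcal B$. This says exactly that each $\Psi^\al$ satisfies \eqref{modriesz}. Lemma \ref{pointwise} completes the proof.
\end{proof}

Thus all three possibilities occur among lattices in Lie groups. Crystallographic groups have a range function theorem. The integer Heisenberg group has only a covariant one, and a lattice in $\mathrm{SL}_2(\R)$ has neither.

\end{document}
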